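\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newtheorem{proposition}{\large Proposition}
\newtheorem{lemma}[proposition]{\large Lemma}

\begin{document}
\title{Counting the Chain Records: The Whole Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The number of chain records among $n$ marks from a continuous product distribution in $d$ dimensions is shown to have the law of a sum of independent Bernoulli variables. We find the order of its distance from the normal law, uniformly in $d$. For fixed $d$ we give one asymptotic formula for the probability of exactly $k$ chain records, valid uniformly in $1\le k<n$.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent uniform marks in $Q_d=[0,1]^d$, and let $\prec$ be the strict component-wise order. The {\it chain records} occur at the indices
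$$T_1=1,\qquad T_{k+1}=\min\{n>T_k:\ X_n\prec X_{T_k}\}.$$
We study their number $N_n=\max\{k:T_k\le n\}$, whose law is the same for every product distribution with continuous marginals. Throughout, $L=\log n$.

Chain records were introduced by Gnedin \cite{G05,G07}, who proved that $N_n$ is asymptotically Gaussian with mean about $L/d$ and variance about $L/d^2$. Hwang and Tsai \cite[Theorem 4]{HT} added a Berry--Esseen bound of order $L^{-1/2}$ for fixed $d$, by analysing the generating function
$$G_n(z)=\ex\,[z^{N_n}]$$
near $z=1$. This is the sharpest earlier result known to us.

Much more is available for the classical records, $d=1$. The record indicators are then independent, and $n!\,\prob(N_n=k)$ is a Stirling number of the first kind, with asymptotics known over the whole range of $k$ from the work of Moser and Wyman \cite{MW} and Temme \cite{Temme}. For $d>1$ the indicators are dependent \cite{G05}. Nevertheless, the count behaves as if they were not.

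\begin{proposition}\label{P1}
For all $d$ and $n$ the zeros of $G_n$ are real. Hence $N_n$ has the law of a sum of $n$ independent Bernoulli variables, with parameters depending on $d$ and $n$.
\end{proposition}

\noindent
This leads to the optimal form of the CLT, with no restriction on the dimension. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{P2}
With absolute implied constants, for all $d\ge1$ and $n\ge2$,
$$\ex\,[N_n]=L/d+O(1),\qquad \sqrt{{\rm Var}\,[N_n]}=\sqrt L/d+O(1),$$
$$\sup_x\left|\prob\left(\frac{N_n-\ex\,[N_n]}{\sqrt{{\rm Var}\,[N_n]}}\le x\right)-\Phi(x)\right|\asymp\min\left(1,\frac d{\sqrt L}\right).$$
Thus the CLT holds for $d=d_n$ if and only if $d_n=o(\sqrt{\log n})$.
\end{proposition}

Our main result goes beyond the Gaussian range and determines every probability $\prob(N_n=k)$ asymptotically. Since $\prob(N_n=n)=n!^{-d}$, we may assume $1\le k<n$. Let $s\in\,]0,1[$ be the root of
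\begin{equation}\label{saddle}
\frac kn=\int_0^1\frac{s\,\dd u}{1-(1-s)u^d}
\end{equation}
(the integral increases from $0$ to $1$ with $s$), and set
\begin{equation}\label{par}
w=\frac{ns}{(1-s)^{1/d}},\qquad \Delta=1-s+\frac sd,\qquad V=\frac kd-\frac{ns}{d^2\Delta}.
\end{equation}
With $\omega=e^{2\pi{\rm i}/d}$ and $\eta=\int_0^1\big((1-r)^{1/d-1}-1\big)\,\dd r/r$, define
$$A(w)=\frac1{\Gamma(w)^d}\prod_{r=1}^{d-1}\frac{\Gamma(w-\omega^rw)}{\Gamma(1-\omega^rw)},\qquad
\Theta(w)=w^{w-1}e^{-(1+\eta)w}A(w).$$
Both functions are positive for $w>0$. Finally, let $\gamma(m)=\sqrt{2\pi m}\,(m/e)^m/m!$, so that $\gamma(m)=1+O(1/m)$.

\begin{proposition}\label{P3}
Fix $d\ge2$. As $n\to\infty$, uniformly in $1\le k<n$,
\begin{equation}\label{main}
\prob(N_n=k)=\gamma(dk)\,\gamma(n-k)\,\frac{s\,\Theta(w)}{\sqrt{2\pi V\Delta}}\,
\frac{(e/w)^{dk}}{(1-s)^{n+1/2}}\;\big(1+O(\varepsilon)\big),
\end{equation}
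where
$$\varepsilon=\min\left(\frac1k+\frac1{n-k}\,,\ \frac{\log\log n}{\log n}\right).$$
\end{proposition}

\noindent
To illustrate, for $d=2$, $n=4$ and $k=1,2,3$ the formula gives about $0.49$, $0.42$, $0.060$, while the probabilities are about $0.52$, $0.42$, $0.059$. Simpler formulas for the two ends of the range appear in (\ref{left}) and (\ref{right}).

Propositions \ref{P1} and \ref{P2} will be proved in Sections 2 and 3. The main step towards Proposition \ref{P3} is an estimate of $G_n(z)$ that remains uniform when $z$ is arbitrarily large compared with $n$. It is prepared in Section 4, proved in Section 5 and applied in Section 6.

The passage from real zeros to limit theorems goes back to Harper, see the survey \cite{Pitman}. Gusakova and Th\"ale \cite{GT} used it for random convex chains, whose large deviations were later studied in \cite{BT}. Our proof of Proposition \ref{P1} is a version of the standard method of interlacing sequences. A closely related general theorem, on the chain polynomials of totally nonnegative matrices, is due to Br\"and\'en and Saud Maia Leite \cite{BS}.

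\section{The zeros}

The {\it height} $H_k$ is the product of the coordinates of $X_{T_k}$. We use two facts from \cite[Section 2]{G05}. First, $H_k=W_1\cdots W_k$, where the $W_j$'s are independent copies of a product $W$ of $d$ independent uniform variables. Second, given $(H_k)$, the sojourns $T_{k+1}-T_k$ are independent and geometric with parameters $H_k$.

Given $X_1$, the later marks that fall below $X_1$ form a uniform sample from a rescaled cube. Therefore
\begin{equation}\label{rec}
G_0=1,\qquad G_{n+1}(z)=z\,\ex\,[G_{{\rm Bin}(n,W)}(z)],
\end{equation}
where ${\rm Bin}(n,W)$ is binomial given $W$. For the sequence $u_n=\binom nj$ we have $\ex\,[u_{{\rm Bin}(n,W)}]=\binom nj\ex\,[W^j]$, and here $\ex\,[W^j]=(j+1)^{-d}$. This verifies the solution found in \cite{HT},
\begin{equation}\label{sum}
G_n(z)=\sum_{j=0}^n\binom nj\prod_{i=1}^j\left(\frac z{i^d}-1\right).
\end{equation}

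To locate the zeros we apply the factors of $W$ one at a time. It costs nothing to let $W=W^{(1)}\cdots W^{(d)}$ in (\ref{rec}) have independent beta$(\theta_i,1)$ factors, the cube being the case $\theta_i\equiv1$. Define
$$P_n^{(0)}=G_n,\qquad P_n^{(i)}=\ex\,\big[P^{(i-1)}_{{\rm Bin}(n,W^{(i)})}\big],\quad 1\le i\le d.$$
These polynomials have degree $n$ and nonnegative coefficients, $P_0^{(i)}=1$, and $G_{n+1}=zP_n^{(d)}$. Moreover,
\begin{equation}\label{two}
(n+\theta_i)P_n^{(i)}=nP_{n-1}^{(i)}+\theta_iP_n^{(i-1)},\qquad n\ge1.
\end{equation}
Indeed, by linearity it is enough to check (\ref{two}) with $P_n^{(i-1)}$ replaced by $\binom nj$ and $P_n^{(i)}$ by $\binom nj\theta_i/(\theta_i+j)$. It then reduces to $n\binom{n-1}j=(n-j)\binom nj$.

\begin{proof}[Proof of Proposition \ref{P1}]
Fix $z$ with $\varphi=\arg z\in\,]0,\pi[$. Call a list of complex numbers {\it ordered} if they are nonzero and admit nondecreasing arguments lying in an interval of length $\varphi$. An ordered list stays ordered if we append $z$ times its first entry. Because $\varphi<\pi$, it also stays ordered if we replace an entry by a positive combination of that entry and its right neighbour.

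We claim that $P_n^{(d)},\ldots,P_n^{(1)}$ is ordered. This is clear for $n=0$. Given the list for $n-1$, append $zP_{n-1}^{(d)}=P_n^{(0)}$. For $i=1,\ldots,d$ in turn, replace $P_{n-1}^{(i)}$ by $P_n^{(i)}$. At that moment the right neighbour is $P_n^{(i-1)}$, so by (\ref{two}) the list stays ordered. Deleting the last entry completes the induction.

In particular $G_{n+1}(z)\ne0$. So $G_n$ has no zeros in the upper half-plane, and none in the lower one by conjugation. As its coefficients are nonnegative,
\begin{equation}\label{fact}
G_n(z)=\prod_{i=1}^n\frac{z+\xi_i}{1+\xi_i},\qquad \xi_i\ge0,
\end{equation}
which is a product of Bernoulli generating functions.
\end{proof}

By (\ref{fact}), the tilted law $e^{uk}\,\prob(N_n=k)/G_n(e^u)$ is also that of a Bernoulli sum. Its cumulants are the derivatives of $f(u)=\log G_n(e^u)$. The third and fourth cumulants of a Bernoulli variable do not exceed its variance in modulus, hence
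\begin{equation}\label{cum}
|f'''|\le f'',\qquad |f''''|\le f''.
\end{equation}
We shall need the following standard local estimate.

\begin{lemma}\label{llt}
Let $Z$ be a sum of independent Bernoulli variables with variance $v\ge1$. For integers $k$ with $|k-\ex\,[Z]|\le M$,
$$\prob(Z=k)=(2\pi v)^{-1/2}\big(1+O_M(1/v)\big).$$
\end{lemma}
\begin{proof}
On $[-\pi,\pi]$ the characteristic function of $Z-k$ has modulus at most $\exp(-2vx^2/\pi^2)$. For $|x|\le v^{-1/3}$ it equals
$$\exp\big({\rm i}(\ex\,[Z]-k)x-vx^2/2-{\rm i}\kappa x^3/6+O(vx^4)\big),\qquad|\kappa|\le v,$$
so its real part is $e^{-vx^2/2}(1+O_M(x^2+vx^4+v^2x^6))$. Now apply Fourier inversion.
\end{proof}

\section{Proving the rate in the CLT}

As in \cite{G05}, we compare $N_n$ with $K=\#\{k\ge1:H_k>1/n\}$, but now with bounds free of $d$. The variable $-\log H_k$ can be realised as the $dk$th point of a unit Poisson process on ${\mathbb R}_+$. Then $K=\lfloor\Pi/d\rfloor$, where $\Pi$ is the number of Poisson points in $[0,L]$.

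Let $j\ge1$. If $N_n>K+j$, then $T_{K+j+1}-T_{K+j}\le n$. Since $K+1$ is a stopping time for $(W_k)$, $nH_{K+1}\le1$ and $\ex\,[W]\le1/2$,
$$\prob(N_n>K+j)\le\ex\,[nH_{K+j}]\le2^{1-j}.$$
If $N_n\le K-j$, then the first $K-j$ sojourns add up to at least $n$. By Markov's inequality given the heights,
$$\prob(N_n\le K-j)\le\sum_{l\ge j}\ex\left[\frac{1(l<K)}{nH_{K-l}}\right]\le\sum_{l\ge j}2^{-l-1}=2^{-j}.$$
The second inequality holds because, counting the Poisson points from $L$ leftwards, $-\log H_{K-l}$ is the $(l+1)$st point or a later one.

Thus $\ex\,[(N_n-\Pi/d)^2]$ is bounded by an absolute constant, which gives the two moment estimates in Proposition \ref{P2}. With $\sigma^2={\rm Var}\,[N_n]$, it follows that
$$\min(1,1/\sigma)\asymp\min(1,d/\sqrt L).$$
By Proposition \ref{P1} and the Berry--Esseen theorem for independent summands, the distance from $\Phi$ is $O(1/\sigma)$, because the third absolute central moments of the summands add up to at most $\sigma^2$. Conversely, the distribution function of the standardised $N_n$ is constant on an interval of length $1/\sigma$ containing $0$. On this interval $\Phi$ increases by at least a constant times $\min(1,1/\sigma)$. This proves Proposition \ref{P2}.

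\section{The generating function at a fixed point}

From now on $d\ge2$ is fixed, $z=w^d$, and implied constants may depend on $d$. The letters $c,C$ denote positive constants that may change from line to line. We first apply Rice's integral \cite{FS} to (\ref{sum}), as was done in \cite{HT} for $z$ near $1$.

\begin{lemma}\label{rice}
For each fixed $w>0$ we have $G_n(w^d)\sim A(w)n^{w-1}$. Uniformly on the circle $|w|=1/4$,
$$G_n(w^d)=\sum_{r=0}^{d-1}A(\omega^rw)\,n^{\omega^rw-1}+O(n^{-3/2}).$$
\end{lemma}
\begin{proof}
If $w$ is a positive integer, the sum (\ref{sum}) stops at $j=w-1$. Its last term $\binom n{w-1}\Gamma(w)A(w)$ dominates, which is the claim. In the remaining cases put
$$\phi(\zeta)=\prod_{r=0}^{d-1}\frac{\Gamma(\zeta+1-\omega^rw)}{\Gamma(1-\omega^rw)\Gamma(\zeta+1)},\qquad
\kappa_n(\zeta)=\frac{n!}{\prod_{j=0}^n(j-\zeta)}=\frac{n!\,\Gamma(-\zeta)}{\Gamma(n+1-\zeta)}.$$
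Then $\phi(j)=\prod_{i\le j}(1-w^d/i^d)$, and $\kappa_n$ has residue $-(-1)^j\binom nj$ at $j=0,\ldots,n$. The poles of $\phi$ are among the points $\omega^rw-j$, $j\ge1$. Since $\sum_r\omega^r=0$, the function $\phi$ is bounded at infinity in every right half-plane.

Take $b>1$ with no pole on the line $\Re\zeta=-b$. Closing this line to the right gives
$$G_n(w^d)=\sum{\rm Res}\,(\kappa_n\phi)+\frac1{2\pi{\rm i}}\int_{\Re\zeta=-b}\kappa_n\phi\,\dd\zeta,$$
where the sum is over the finitely many poles of $\phi$ to the right of the line. On the line $|\kappa_n(\zeta)|\le Cn^{-b}|\zeta|^{-2}$, so the integral is $O(n^{-b})$. A pole $\zeta$ contributes $n^{\Re\zeta+o(1)}$ at most. The pole $w-1$ is simple and contributes
$$A(w)\,\frac{n!}{\Gamma(n+2-w)}=A(w)n^{w-1}(1+O(1/n)).$$
For $w>0$ all other poles have smaller real part. For $|w|=1/4$ take $b=3/2$. The poles to be counted are then the simple poles $\omega^rw-1$, whose residues follow by symmetry, and all estimates are uniform.
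\end{proof}

\begin{lemma}\label{theta}
As $w\to\infty$ in a sufficiently narrow sector about the positive axis,
$$\Theta(w)=d^{-1/2}(2\pi w)^{-d/2}(1+O(1/w)).$$
Hence, for $j\ge1$ and $w_0>0$, the function $(w\,\dd/\dd w)^j\log\Theta$ is bounded on $[w_0,\infty[$.
\end{lemma}
\begin{proof}
We use principal logarithms. Stirling's formula and $\prod_{r=1}^{d-1}(1-\omega^r)=d$ give
$$\log A(w)=(1-w)\log w+(1+\eta')w-\tfrac12\log d-\tfrac d2\log(2\pi w)+O(1/w),$$
where
$$\eta'=\sum_{r=1}^{d-1}\big[(1-\omega^r)\log(1-\omega^r)+\omega^r\log(-\omega^r)\big]=\log d-\sum_{r=1}^{d-1}\omega^r\log(1-\omega^{-r}).$$
On the other hand, substituting $1-r=u^d$ in the definition of $\eta$ and using partial fractions,
$$\eta=\lim_{v\uparrow1}\left(\int_0^v\frac{d\,\dd u}{1-u^d}+\log(1-v^d)\right),\qquad
\int_0^v\frac{d\,\dd u}{1-u^d}=-\sum_{r=0}^{d-1}\omega^r\log(1-\omega^{-r}v).$$
So $\eta=\eta'$. The last assertion follows from Cauchy's estimates.
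\end{proof}

\section{The generating function on the half-line}

For $w,t>0$ let $s=s(w/t)\in\,]0,1[$ solve $w/t=s(1-s)^{-1/d}$, so that $s\asymp w/(t+w)$. Put $\Delta=1-s+s/d\in[1/d,1]$ and $\ell=-\log(1-s)$. Write $D=w\,\partial/\partial w$; on functions of $w/t$ it acts as $-t\,\partial/\partial t$. We have
$$Ds=\frac{s(1-s)}\Delta,\qquad D\ell=\frac s\Delta,\qquad D^2\ell=\frac{s(1-s)}{\Delta^3}.$$
If $R(s)$ is rational without poles in $[0,1]$, then $D^jR=O(s(1-s))$ for each $j\ge1$. Define
$$S(t)=\int_0^t\ell(w/\tau)\,\dd\tau,\qquad B(t)=\log\frac s{\sqrt{(1-s)\Delta}}.$$
Every $D^jB$ with $j\ge1$ is bounded.

At $t=n$ put $k=DS/d$ and $V=D^2S/d^2$. These agree with (\ref{saddle}) and (\ref{par}). Indeed, taking $r=s(w/\tau)$ as the variable of integration, and then $1-r=(1-s)u^d$, we get
\begin{equation}\label{mean}
dk=\int_0^n D\ell\,\dd\tau=w\int_s^1(1-r)^{1/d-1}\frac{\dd r}r=dn\int_0^1\frac{s\,\dd u}{1-(1-s)u^d}.
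\end{equation}
Integration by parts gives $S(n)=n\ell+dk$, and applying $D$ to this identity gives the formula for $V$.

With $s$ and $\Delta$ evaluated at $w/\tau$,
$$dk=\int_0^n\frac s\Delta\,\dd\tau,\qquad n-k=\int_0^n\frac{1-s}\Delta\,\dd\tau,\qquad d^2V=\int_0^n\frac{s(1-s)}{\Delta^3}\,\dd\tau.$$
It follows that
\begin{equation}\label{ord}
k\asymp\Lambda_n:=w\log(1+n/w),\qquad V\asymp\min(k,n-k),\qquad D^3S,\,D^4S=O(V).
\end{equation}
For the lower bound on $V$, note that if $w\ge n$ then $s\ge c$ throughout the range of integration. If $w<n$, then $1-s\ge c$ for $\tau\ge w/2$, and these $\tau$ carry a fixed fraction of the first integral.

For bounded $w$ we have $s=(w/n)(1+O(1/n))$, so (\ref{mean}) yields
\begin{equation}\label{small}
\begin{split}
dk&=w\big(L-\log w+\eta+O(1/n)\big),\\
\Theta(w)e^{S(n)+B(n)}&=A(w)n^{w-1}(1+O(1/n)).
\end{split}
\end{equation}
The next lemma shows that $\Theta e^{S+B}$ still approximates $G_n$ when $w$ is large.

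\begin{lemma}\label{unif}
Fix $w_0>0$. Uniformly in $w\ge w_0$ and in all sufficiently large $n$,
$$\log G_n(w^d)=\log\Theta(w)+S(n)+B(n)+O(1/\Lambda_n).$$
\end{lemma}
\begin{proof}
Constants may depend on $w_0$. We build an approximate solution of (\ref{two}) by the Liouville--Green method, and compare it with the exact solution using positivity.

\smallskip\noindent{\it An approximate solution.}
On the lattice $d^{-1}{\mathbb Z}_+$ define $y(m+i/d)=w^iP_m^{(i)}(w^d)$ for $0\le i\le d$. The definition is consistent at the integers, where $y(n)=G_n(w^d)$. Each $y(t)$ is a polynomial in $w$ of degree $dt$ with nonnegative coefficients. For $t>1$, (\ref{two}) becomes
$$y(t)=\left(1-\frac1{\lceil t\rceil}\right)y(t-1)+\frac w{\lceil t\rceil}\,y(t-1/d).$$
The mean of $\lceil t\rceil-t$ over a period of the lattice is $\delta=(d-1)/(2d)$. So there is a $1$-periodic $\chi$ with $\chi(0)=0$ and $\chi(t-1/d)-\chi(t)=\lceil t\rceil-t-\delta$. Put
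$$\tilde y(t)=\Theta(w)\exp\big(S(t)+B(t)+\chi(t)/t\big),\qquad q(t)=y(t)/\tilde y(t).$$
Then
\begin{equation}\label{avg}
q(t)=a_t\,q(t-1)+b_t\,q(t-1/d),
\end{equation}
where $a_t=(1-1/\lceil t\rceil)\,\tilde y(t-1)/\tilde y(t)$ and $b_t=(w/\lceil t\rceil)\,\tilde y(t-1/d)/\tilde y(t)$.

For $0\le x\le1$ and $t\ge2$, uniformly in $w$, Taylor's formula gives
$$(S+B)(t-x)-(S+B)(t)=-x\ell+\frac1t\left(x\,DB-\frac{x^2s}{2\Delta}\right)+O(t^{-2}).$$
Using $e^{-\ell}=1-s$ and $(w/t)e^{-\ell/d}=s$, we find
\begin{align*}
a_t&=(1-s)\left[1+\frac1t\left(DB-1-\frac s{2\Delta}\right)+O(t^{-2})\right],\\
b_t&=s\left[1+\frac1t\left(\frac{DB}d-\delta-\frac s{2d^2\Delta}\right)+O(t^{-2})\right].
\end{align*}
Since $\Delta\,DB=1-s/2+(d-1)s(1-s)/(2d\Delta)$, the coefficient of $1/t$ in $a_t+b_t$ is
$$\frac s{2\Delta}\left[\frac\Delta d+\frac{d-1}d(1-s)-\left(1-s+\frac s{d^2}\right)\right]=0.$$
Thus, for a large fixed integer $n_0$ and all $t\ge n_0$,
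\begin{equation}\label{ab}
a_t+b_t=1+O(t^{-2}),\qquad b_t\asymp w/(t+w).
\end{equation}

\smallskip\noindent{\it Reduction to the oscillation.}
Let $I_n$ be the set of lattice points in $]n-1,n]$. Let $M_n$ and $m_n$ be the maximum and minimum of $q$ on $I_n$, and put $\Omega_n=M_n/m_n-1$. By (\ref{avg}) and (\ref{ab}),
\begin{equation}\label{maxp}
m_ne^{-C/n}\le q(t)\le M_ne^{C/n},\qquad t>n\ge n_0.
\end{equation}
By Lemma \ref{rice} and (\ref{small}), for each fixed $w$ we have $q(t)\to1$ as $t\to\infty$ through the integers. So (\ref{maxp}) also holds with $1$ in place of $q(t)$, whence
$$|\log q(n)|\le\Omega_n+C/n.$$
As $\Lambda_n\le n$, it remains to show that $\Omega_n=O(1/\Lambda_n)$.

For $t\in I_{n_0}$ and $w\ge w_0$ we have $y(t)\asymp w^{dt}$. Also $1-s(w/n_0)\asymp w^{-d}$, so that $\tilde y(t)/\tilde y(n_0)\asymp w^{d(t-n_0)}$. Hence $\Omega_{n_0}\le C$, and (\ref{maxp}) gives $\Omega_n\le C$ for all $n\ge n_0$.

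\smallskip\noindent{\it Contraction.}
Let $n\ge3n_0+6$ and $h=\lceil n/(2+2w)\rceil$. Then $n-h\ge n/3$ and $h\asymp1+n/w$. Consider the walk that makes a short step from $t$ to $t-1/d$ with probability $b_t/(a_t+b_t)$, and otherwise a long step to $t-1$. Start it at $t\in I_n$ and stop it when it enters $I_{n-h}$, at a point $t^*$. It makes at most $dh$ steps, so
$$q(t)=(1+O(1/n))\,\ex\,[q(t^*)].$$
By (\ref{ab}), the probability of a short step is always between $c/h$ and $C/h$.

We claim that $\prob(t^*=n-h)\ge p$ for a constant $p\in\,]0,1[$. If $h\le2C$, use the path consisting of short steps only. Otherwise write $t=n-1+i/d$ with $1\le i\le d$. There are at least $h^i/i!$ paths with $i$ short and $h-1$ long steps. Each ends at $n-h$ and has probability at least $(c/h)^i(1-C/h)^{h-1}$. The claim follows.

Up to factors $1+O(1/n)$, all values of $q$ on $I_n$ therefore lie between $p\,q(n-h)+(1-p)m_{n-h}$ and $p\,q(n-h)+(1-p)M_{n-h}$. Since $\Omega_{n-h}$ is bounded,
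$$\Omega_n\le(1-p)\,\Omega_{n-h}+C/n.$$
Furthermore, $\Lambda_n-\Lambda_{n-h}\le hw/(w+n-h)\le C$. So there is a constant $\Lambda^*\ge3n_0+6$ such that $\Lambda_n\ge\Lambda^*$ implies
$$\Lambda_n\Omega_n\le(1-p/2)\,\Lambda_{n-h}\Omega_{n-h}+C.$$
If $\Lambda_n<\Lambda^*$, then $\Lambda_n\Omega_n\le C\Lambda^*$. By induction on $n$, the product $\Lambda_n\Omega_n$ is bounded uniformly in $w$.
\end{proof}

\section{Proving the local formula}

Let $s,w,V$ be determined by $n$ and $k$ through (\ref{saddle}) and (\ref{par}). We treat three ranges of $k$.

\medskip\noindent{\it The middle range: $L/(5d)\le k\le n-L$.}
By (\ref{ord}), $V\ge cL$ and $w$ is bounded away from $0$. Regard $f_0=\log\Theta+S(n)+B(n)$ as a function of $u=d\log w$, and compare it with $f(u)=\log G_n(e^u)$. By Lemma \ref{theta}, at the chosen point $u$,
$$f_0'(u)=k+O(1),\qquad f_0''(u)=V+O(1).$$
By (\ref{ord}), the quantities $k$ and $V$ change only by bounded factors over $J=[u-1,u+1]$. So on $J$ the derivatives of $f_0$ of orders $2,3,4$ are $O(V)$, and Lemma \ref{unif} gives $f-f_0=O(1/V)$.

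It follows that $f(u+1)-2f(u)+f(u-1)=O(V)$. This difference is a weighted average of $f''$ over $J$, and by (\ref{cum}) the function $f''$ varies on $J$ by a factor of at most $e^2$. Hence $f''$, and with it $f'''$ and $f''''$, are $O(V)$ on $J$.

So $f-f_0$ is $O(1/V)$ on $J$, while its third and fourth derivatives are $O(V)$. Central differences with step $V^{-1/2}$ now show that its first two derivatives at $u$ are $O(1)$. The tilted law therefore has mean $k+O(1)$ and variance $V+O(1)$. By Lemmas \ref{llt} and \ref{unif},
$$\prob(N_n=k)=\frac{G_n(w^d)}{w^{dk}\sqrt{2\pi V}}\,(1+O(1/V))=\frac{\Theta(w)e^{S(n)+B(n)}}{w^{dk}\sqrt{2\pi V}}\,(1+O(1/V)).$$
This is (\ref{main}), because $e^{S(n)}=(1-s)^{-n}e^{dk}$, both factors $\gamma$ are $1+O(1/V)$, and $1/V=O(\varepsilon)$.

\medskip\noindent{\it Few records: $k\le L/(5d)$.}
Here we extract coefficients as in Hwang's treatment of the Stirling numbers \cite{Hwang}. The function
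$$F(w)=\frac{d\,A(w)}w=\frac1{\Gamma(1+w)^d}\prod_{r=1}^{d-1}\frac{\Gamma(1+w-\omega^rw)}{\Gamma(1-\omega^rw)}$$
is analytic in $|w|<1/2$, so its Taylor coefficients $F_j$ are $O(4^j)$. It is smooth and positive on $[0,\infty[$. Put $m=dk-1$. By Lemma \ref{rice} and Cauchy's formula,
$$\prob(N_n=k)=\frac{L^m}{n\,m!}\sum_{j\ge0}F_j\,\frac{m(m-1)\cdots(m-j+1)}{L^j}+O(4^mn^{-3/2}).$$
For $j\ge2$ the falling factorial differs from $m^j$ by at most $j^2m^{j-1}$. Since $m/L\le1/5$ and $L^m/m!\ge5^m$, we obtain
\begin{equation}\label{left}
\prob(N_n=k)=\frac{L^{dk-1}}{n\,(dk-1)!}\left(F\Big(\frac{dk-1}L\Big)+O\Big(\frac k{L^2}\Big)\right).
\end{equation}

To compare this with (\ref{main}), note that $w\asymp k/L$ by (\ref{ord}). Put $a=dk$, $\rho=wL/a$ and $\varepsilon'=L^{-1}\log(L/k)$, so that $1/L\le\varepsilon'\le\varepsilon$. By (\ref{small}) and (\ref{par}),
$$\rho=1+O(\varepsilon'),\qquad a(\rho-1)^2=O(1/L),\qquad V=ad^{-2}(1+O(1/L)).$$
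Using (\ref{small}) again, the main term of (\ref{main}) equals, up to a factor $1+O(1/L)$,
$$\frac{d\,A(w)\,n^{w-1}}{w^a}\,\frac{(a/e)^a}{a!}=\frac{L^{a-1}}{n\,(a-1)!}\,F(w)\,\rho\,e^{a(\rho-1-\log\rho)}.$$
This agrees with (\ref{left}) up to a factor $1+O(\varepsilon')$.

\medskip\noindent{\it Many records: $j=n-k\le L$.}
By (\ref{sum}) the leading coefficient of $G_n$ is $n!^{-d}$. So (\ref{fact}) gives $\prob(N_n=n-j)=n!^{-d}e_j$, where $e_j$ is the $j$th elementary symmetric function of the $\xi_i$'s. With $\Sigma=1^d+\cdots+n^d$, the last three terms of (\ref{sum}) yield
$$e_1=n^{d+1}-\Sigma,\qquad e_2=\tfrac12\Sigma^2-n^{d+1}\Sigma+\tfrac12n^{2d+2}+O(n^{2d+1}).$$
Hence $\sum\xi_i^2=e_1^2-2e_2=O(e_1^2/n)$. Because the $\xi_i$'s are nonnegative,
$$0\le e_1^j-j!\,e_j\le\binom j2e_1^{j-2}\sum\xi_i^2\qquad(j\ge2).$$
Therefore
\begin{equation}\label{right}
\prob(N_n=n-j)=\frac1{n!^d\,j!}\left(\frac{d\,n^{d+1}}{d+1}\right)^j\big(1+O(j^2/n)\big).
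\end{equation}

For the comparison put $x=1-s$. Equation (\ref{saddle}) reads
$$\frac jn=\int_0^1\frac{x(1-u^d)}{1-xu^d}\,\dd u,$$
and $w^d=n^d(1-x)^d/x$. By (\ref{par}) and Lemma \ref{theta}, up to factors $1+O(j/n)$,
$$x=\frac{(d+1)j}{dn},\qquad V=j,\qquad\Delta=\frac1d,\qquad\Theta(w)=\frac{x^{1/2}}{d^{1/2}(2\pi n)^{d/2}}.$$
Also $(1-x)^{-dk}=\exp((d+1)j+O(j^2/n))$. So the main term of (\ref{main}) equals, up to a factor $1+O(j^2/n)$,
$$\frac{(j/e)^j}{j!}\,(2\pi n)^{-d/2}\,(e/n)^{d(n-j)}\,e^{(d+1)j}\,x^{-j}.$$
By Stirling's formula this agrees with (\ref{right}) to the same precision. Since $j^2/n=O(\varepsilon)$, Proposition \ref{P3} is proved.

\section{Beyond the cube}

The proof of Proposition \ref{P1} used only the recursion (\ref{rec}) and the factorisation of $W$ into beta$(\theta_i,1)$ variables. It therefore covers the second model of \cite{HT}, the upper chain records for uniform marks in the simplex $\{x\in{\mathbb R}_+^d:\sum_ix^{(i)}\le1\}$. The upper sections of the order are homothetic simplices, and $W=(1-\sum_iX_1^{(i)})^d$ satisfies
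$$\ex\,[W^\lambda]=\prod_{i=1}^d\frac i{i+d\lambda}.$$
This is the case $\theta_i=i/d$, so the count is again distributed as a Bernoulli sum. We have proved Propositions \ref{P2} and \ref{P3} for the product case only.

Some assumption on the distribution is needed even for Proposition \ref{P1}. Sample uniformly from the union of two segments in the square, one joining $(0,\frac12)$ to $(\frac12,1)$ and the other joining $(\frac12,\frac12)$ to $(1,0)$. The marginals are uniform, and two marks are comparable only if both lie on the first segment. Here
$$G_3(z)=z\,(38+9z+z^2)/48,$$
which has a pair of nonreal zeros.

\end{document}
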